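\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\bd}{\partial}
\newcommand{\point}{\smallskip\noindent$\bullet\quad$}

\begin{document}

\title{On the difference of the Neumann and Dirichlet heat traces of a convex domain\footnote{Classification AMS 2020: 35P15, 58J35, 58J50, 52A40\newline
Keywords: Convex domains, Heat trace, Differential forms, Mean width}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a convex plane domain of perimeter $P$ the Neumann heat trace exceeds the Dirichlet one by at least $P/(4\sqrt{\pi t})$, the amount predicted by Weyl's two-term formula, at every time $t>0$. This is the planar case of a sharp inequality, valid in all dimensions, between the spectrum of the Laplacian on differential forms of a convex domain and its mean width.
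\end{abstract}


\section{Introduction}


Let $\Omega$ be a bounded domain in $\R^n$ with Lipschitz boundary $\Sigma$. Denote by
$$
0=\mu_1<\mu_2\leq\dots\qquad\text{and}\qquad 0<\lambda_1<\lambda_2\leq\dots
$$
the Neumann and the Dirichlet eigenvalues of the Laplacian on $\Omega$, and by $N_N(\lambda)$, $N_D(\lambda)$ their counting functions. The corresponding heat traces are
$$
Z_N(t)=\sum_{k\geq1}e^{-t\mu_k},\qquad Z_D(t)=\sum_{k\geq1}e^{-t\lambda_k}.
$$
For a plane domain of area $A$ and perimeter $P$, Weyl's two-term formula predicts that $N_N(\lambda)-N_D(\lambda)$ behaves like $P\sqrt\lambda/(2\pi)$ for large $\lambda$. The averaged form of this prediction is a theorem of Brown \cite{brown}:
\begin{equation}\label{brown}
Z_N(t)-Z_D(t)\sim\frac{P}{4\sqrt{\pi t}}\qquad\text{as $t\to0$.}
\end{equation}


\subsection{The gap between the two spectra}


Friedlander \cite{friedlander} proved that $\mu_{k+1}\leq\lambda_k$ for all $k$, which gives $Z_N-Z_D\geq1$. On convex domains one has $\mu_{k+n}\leq\lambda_k$, by Payne \cite{payne} in the plane and by Levine and Weinberger \cite{lw} in general. The latter authors asked for a better inequality on convex domains. In view of Weyl's formula, the shift of the index should then involve the size of the boundary.

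For $k=1$ this was investigated by Cox, MacLachlan and Steeves \cite{cms} and by Hatcher \cite{hatcher}. For general $k$, Freitas and Gama \cite{fg} showed that all rectangles satisfy
\begin{equation}\label{shift}
\mu_{k+\lfloor P\sqrt{k/(\pi A)}\rfloor}\leq\lambda_k.
\end{equation}
This is exactly Weyl's shift $P\sqrt\lambda/(2\pi)$, taken at $\lambda=4\pi k/A$. They also showed that \eqref{shift} fails for the disk, and conjectured that it holds for all convex plane domains once the shift is multiplied by a constant smaller than one.

For averages of eigenvalues on convex domains, the closest results are due to Frank and Larson. In \cite{fl-riesz} and \cite{fl-heat} they prove two-term formulas with uniform remainders; these recover the constant in \eqref{brown} when $\sqrt t$ is small compared with the inradius. Their improvement of the Berezin--Li--Yau and Kr\"oger inequalities \cite{fl-convex} leads to a bound
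\begin{equation}\label{unknown}
Z_N(t)-Z_D(t)\geq c\,\frac{P}{\sqrt t}\qquad\text{for all $t>0$,}
\end{equation}
with an unspecified constant $c>0$. This leaves the problem of finding the best constant in \eqref{unknown}, and in particular of deciding whether the loss observed in \eqref{shift} survives averaging. We solve this problem as follows.

\point We show that there is no loss: \eqref{unknown} holds for all convex plane domains with the constant of \eqref{brown}.

\point We extend this inequality to convex domains of any dimension, as a sharp bound for the Hodge spectrum in terms of the mean width.


\subsection{A sharp lower bound by the perimeter}


\begin{thm}\label{plane}
Let $\Omega$ be a bounded convex domain in $\R^2$ with perimeter $P$. Then, for all $t>0$:
$$
Z_N(t)-Z_D(t)\geq\frac{P}{4\sqrt{\pi t}}.
$$
\end{thm}

No regularity of the boundary is assumed. By \eqref{brown}, the constant cannot be improved for any single domain. In terms of the counting functions, the theorem says that
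$$
\int_0^\infty e^{-t\lambda}\Big(N_N(\lambda)-N_D(\lambda)-\frac{P\sqrt\lambda}{2\pi}\Big)\,d\lambda\geq0\qquad\text{for all $t>0$.}
$$
We will see in Section \ref{examples} that the statement is optimal in three further respects. On rectangles the two sides differ by an exponentially small quantity as $t\to0$. The heat trace cannot be replaced by a Riesz mean of any order. Finally, without convexity \eqref{unknown} is false for every $c>0$.

Multiplying by $e^{-m^2t}$ and integrating in $t$, we obtain a bound for the trace of the difference of the two resolvents.

\begin{cor}\label{resolvent}
For a bounded convex plane domain and all $m>0$ one has:
$$
\sum_{k\geq1}\Big(\frac1{\mu_k+m^2}-\frac1{\lambda_k+m^2}\Big)\geq\frac{P}{4m}.
$$
\end{cor}

For the square of side $a$ the left-hand side equals $(a/m)\coth(am)$, so this is also sharp.


\subsection{Differential forms and the mean width}


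Now let $\Omega$ be a bounded convex domain in $\R^n$, $n\geq2$. Let $d$ be the exterior differential, with its maximal domain in $L^2$, and let $d^\star$ be its adjoint. The operator $\Delta^{[p]}=dd^\star+d^\star d$ is the Hodge Laplacian on $p$-forms with {\it absolute boundary conditions}. It has discrete spectrum, and we set:
$$
Z_p(t)=\tr e^{-t\Delta^{[p]}},\qquad \mathcal T(t)=\sum_{p=0}^n(-1)^p(n-2p)Z_p(t).
$$
In particular $Z_0=Z_N$ and $Z_n=Z_D$. Let $Y_p(t)$ be the contribution of the co-exact eigenforms to $Z_p(t)$, with $Y_n=0$. Since $\Omega$ is contractible, the Hodge decomposition gives $Z_0=1+Y_0$ and $Z_p=Y_{p-1}+Y_p$ for $p\geq1$. Therefore:
\begin{equation}\label{coexact}
\mathcal T(t)=n+2\sum_{p=0}^{n-1}(-1)^pY_p(t).
\end{equation}
Up to constants, this is the combination which defines the analytic torsion \cite{rs}.

Let $h_\Omega(v)=\sup_{x\in\Omega}\scal xv$ be the support function of $\Omega$, and let $\gamma_n$ be the standard Gaussian measure on $\R^n$. The {\it first intrinsic volume} of $\Omega$ is
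\begin{equation}\label{vone}
V_1(\Omega)=\sqrt{2\pi}\int_{\R^n}h_\Omega\,d\gamma_n=\sqrt\pi\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}\,w(\Omega),
\end{equation}
where $w(\Omega)$ is the mean width (see \cite{schneider}). Thus $V_1=P/2$ if $n=2$, and $V_1=2w$ if $n=3$. Our main result is the following.

\begin{thm}\label{main}
Let $\Omega$ be a bounded convex domain in $\R^n$. Then, for all $t>0$:
$$
\sum_{p=0}^n(-1)^p(n-2p)Z_p(t)\geq\frac{V_1(\Omega)}{\sqrt{\pi t}}.
$$
For rectangular boxes, the ratio of the two sides tends to $1$ as $t\to0$.
\end{thm}

When $n=3$, the co-exact eigenvalues on $1$-forms are the Maxwell eigenvalues of the cavity $\Omega$ with perfectly conducting walls. Writing $Z_M=Y_1$, and noting that $Y_0=Z_N-1$ and $Y_2=Z_D$, we get from \eqref{coexact}:

\begin{cor}\label{maxwell}
Let $\Omega$ be a bounded convex domain in $\R^3$. Then, for all $t>0$:
$$
Z_M(t)\leq Z_N(t)+Z_D(t)+\frac12-\frac{w(\Omega)}{\sqrt{\pi t}}.
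$$
\end{cor}

The proof of Theorem \ref{main} has two steps. We add a Robin term to the Laplacian in every degree and consider the alternating sum of the heat traces. First we compute this sum, using Witten's deformation \cite{witten} of the de Rham complex by parallel $1$-forms and by the radial $1$-form, together with the McKean--Singer formula \cite{ms}. Then we show that, by convexity, the same sum is the Laplace transform of a positive measure carried by the epigraph of $h_\Omega$. The theorem follows by taking a first moment.

The second step is modelled on a known principle: a heat supertrace counts, with signs, the periodic orbits of a stochastic flow (see Parisi and Sourlas \cite{ps}, and \cite{ttk}). For the representation of the absolute heat semigroup by reflecting Brownian motion we refer to \cite{dh}. Our argument does not use stochastic calculus.

Let us stress what is not proved here. We obtain no inequality between individual eigenvalues, so the conjecture of Freitas and Gama does not follow. For $n\geq3$, we do not know whether $Z_N-Z_D\geq\frac12(4\pi t)^{-(n-1)/2}\,{\rm Vol}(\Sigma)$ on all convex domains.


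\section{The supertrace on a smooth convex domain}\label{smooth}


In this section $\Omega$ is convex with smooth boundary, and $t>0$ is fixed. We let $\nu$ be the outer unit normal and $S=\nabla\nu$ the shape operator, extended to $\R^n$ by $S\nu=0$. Convexity means that $S\geq0$. It also gives, for $x\in\Sigma$:
\begin{equation}\label{support}
h(x):=\scal x{\nu(x)}=h_\Omega(\nu(x)).
\end{equation}

We regard a $p$-form as a function with values in $\Lambda^p=\Lambda^p(\R^n)$, and write $\iota_j$ for the interior product with $\bd/\bd x_j$. A symmetric matrix $B$ acts on $\Lambda^p$ as a derivation $B^{[p]}$, for which
$$
\scal{B^{[p]}\omega}\omega=\sum_{j,l}B_{jl}\scal{\iota_j\omega}{\iota_l\omega},\qquad e^{-B^{[p]}}=\Lambda^p(e^{-B}).
$$
The form domain of $\Delta^{[p]}$ is
$$
H^1_T=\{\omega\in H^1(\Omega,\Lambda^p):\iota_\nu\omega=0\text{ on }\Sigma\}.
$$
On this space $d^\star$ is the co-differential $\delta=-\sum_j\iota_j\bd_j$, and one has the classical formula (see \cite{schwarz}, Chapter 2):
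\begin{equation}\label{gaffney}
\int_\Omega|d\omega|^2+|\delta\omega|^2=\int_\Omega|\nabla\omega|^2+\int_\Sigma\scal{S^{[p]}\omega}\omega.
\end{equation}

For $(s,\zeta)\in\R\times\R^n$ consider the function $\beta=sh+\scal\zeta\nu$ on $\Sigma$. Let $\Delta^{[p]}_{s,\zeta}$ be the operator associated with the closed quadratic form
$$
q_{s,\zeta}(\omega)=\int_\Omega|d\omega|^2+|\delta\omega|^2+\int_\Sigma\beta|\omega|^2,\qquad\omega\in H^1_T.
$$
We define:
$$
\Theta(s,\zeta)=\sum_{p=0}^n(-1)^p\tr e^{-t\Delta^{[p]}_{s,\zeta}}.
$$

\begin{lemma}\label{identities}
One has $\Theta(0,\zeta)=e^{t|\zeta|^2}$ for all $\zeta\in\R^n$, and $\dfrac{\bd\Theta}{\bd s}(0,0)=-t\,\mathcal T(t)$.
\end{lemma}

Since $h_\Omega$ is sublinear, its epigraph
$$
\mathcal C=\{(a,v)\in\R\times\R^n:a\geq h_\Omega(v)\}
$$
is a closed convex cone.

\begin{prop}\label{positive}
There is a finite positive measure $\sigma$ on $\mathcal C$ such that, for all $(s,\zeta)\in\R\times\R^n$:
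$$
\Theta(s,\zeta)=\int_{\mathcal C}e^{-sa-\scal\zeta v}\,d\sigma(a,v).
$$
\end{prop}

These two statements are proved in Sections \ref{deformation} and \ref{positivity}. In both proofs we use the following remark to pass to the limit in heat traces.

\medskip

\noindent{\bf (D)} {\it Consider closed quadratic forms, defined on closed subspaces of $H^1(\Omega,\Lambda^p)$ and all bounded below by $c\|\nabla\omega\|^2-C\|\omega\|^2$ with the same $c>0$ and $C$. If their $k$-th eigenvalues converge for every $k$, then their heat traces converge to the heat trace of the limiting spectrum.}

\medskip

Indeed, by the min-max principle the eigenvalues are bounded below by those of $c\Delta_N-C$, where $\Delta_N$ is the Neumann Laplacian acting on each component. Hence dominated convergence applies. By \eqref{gaffney} and the trace inequality
\begin{equation}\label{trace}
\int_\Sigma|\omega|^2\leq\eta\|\nabla\omega\|^2+C_\eta\|\omega\|^2\qquad(\eta>0),
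\end{equation}
the forms $q_{s,\zeta}$ satisfy such a lower bound, locally uniformly in $(s,\zeta)$.


\subsection{Proof of Theorem \ref{main} for smooth domains}\label{smoothcase}


Let $\sigma$ be the measure of Proposition \ref{positive}. By Lemma \ref{identities}:
$$
\int_{\mathcal C}e^{-\scal\zeta v}\,d\sigma=e^{t|\zeta|^2}\qquad\text{for all $\zeta\in\R^n$.}
$$
Hence $\sigma$ is a probability measure, under which $v$ is a centered Gaussian vector with covariance $2tI$. The Laplace transform of $\sigma$ is finite everywhere, so we may differentiate it under the integral sign. The second identity of Lemma \ref{identities} then gives
$$
t\,\mathcal T(t)=\int_{\mathcal C}a\,d\sigma.
$$
As $a\geq h_\Omega(v)$ on $\mathcal C$, we conclude by \eqref{vone} that
$$
t\,\mathcal T(t)\geq\int_{\mathcal C}h_\Omega(v)\,d\sigma=\sqrt{2t}\int_{\R^n}h_\Omega\,d\gamma_n=\sqrt{\frac t\pi}\,V_1(\Omega),
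$$
which is the stated inequality.


\subsection{Proof of Lemma \ref{identities}}\label{deformation}


For $f\in C^\infty(\bar\Omega)$ set
$$
d_f=e^{-f}de^f=d+df\wedge,\qquad\delta_f=\delta+\iota_{\nabla f}.
$$
The operator $d_f$ is a bounded perturbation of $d$, so $d_f$ and $d_f^\star$ have the same domains as $d$ and $d^\star$. Therefore the Laplacian $L_f^{[p]}$ of the complex $d_f$ is associated with the form $\int_\Omega|d_f\omega|^2+|\delta_f\omega|^2$ on $H^1_T$.

Multiplication by $e^f$ identifies the cohomology of $d_f$ with that of $d$, which is $\R$ in degree $0$ and vanishes in the other degrees. Moreover $d_f+d_f^\star$ maps each even eigenspace with positive eigenvalue isomorphically onto the corresponding odd one. This gives the McKean--Singer formula:
\begin{equation}\label{index}
\sum_{p=0}^n(-1)^p\tr e^{-tL_f^{[p]}}=1.
\end{equation}

Let us compute the quadratic form of $L_f^{[p]}$. From $\iota_l(dx_j\wedge\omega)=\delta_{jl}\,\omega-dx_j\wedge\iota_l\omega$ we get, pointwise:
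$$
|df\wedge\omega|^2+|\iota_{\nabla f}\omega|^2=|\nabla f|^2|\omega|^2
$$
and
$$
\scal{d\omega}{df\wedge\omega}+\scal{\delta\omega}{\iota_{\nabla f}\omega}
=\frac12\scal{\nabla f}{\nabla|\omega|^2}-\sum_{j,l}\bd_lf\;\bd_j\scal{\iota_j\omega}{\iota_l\omega}.
$$
We integrate the last identity by parts. The boundary term $\scal{\iota_\nu\omega}{\iota_{\nabla f}\omega}$ vanishes for $\omega\in H^1_T$, and we obtain:
\begin{align*}
\int_\Omega|d_f\omega|^2+|\delta_f\omega|^2={}&\int_\Omega|d\omega|^2+|\delta\omega|^2+\int_\Sigma\frac{\bd f}{\bd\nu}|\omega|^2\\
&+\int_\Omega\big(|\nabla f|^2-\tr\nabla^2f\big)|\omega|^2+2\scal{(\nabla^2f)^{[p]}\omega}\omega.
\end{align*}
Now take $f(x)=\frac s2|x|^2+\scal\zeta x$. Then $\bd f/\bd\nu=\beta$ and $\nabla^2f=sI$, so that
\begin{equation}\label{witten}
L_f^{[p]}=\Delta^{[p]}_{s,\zeta}+|sx+\zeta|^2-s(n-2p).
\end{equation}

If $s=0$, the equations \eqref{index} and \eqref{witten} give $e^{-t|\zeta|^2}\Theta(0,\zeta)=1$, which is the first assertion.

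Next let $\zeta=0$, and write $Z_p^s$ for the heat trace of $\Delta^{[p]}_{s,0}$. By \eqref{gaffney} and \eqref{trace} we have $|q_{s,0}-q_{0,0}|\leq C|s|(q_{0,0}+\|\cdot\|^2)$. So the eigenvalues converge as $s\to0$, and $Z_p^s\to Z_p(t)$ by (D). The potential $|sx|^2$ in \eqref{witten} is $O(s^2)$ uniformly on $\Omega$, hence it moves all eigenvalues by $O(s^2)$. Therefore:
$$
\tr e^{-tL_f^{[p]}}=e^{st(n-2p)}Z_p^s\,\big(1+O(s^2)\big)=Z_p^s+st(n-2p)Z_p(t)+o(s).
$$
Taking the alternating sum and using \eqref{index}, we find $1=\Theta(s,0)+st\,\mathcal T(t)+o(s)$. This is the second assertion.


\subsection{Proof of Proposition \ref{positive}}\label{positivity}


Let $\mathcal L$ be the set of functions $F:\R\times\R^n\to\R$ of the form
$$
F(s,\zeta)=\int_{\mathcal C}e^{-sa-\scal\zeta v}\,d\sigma(a,v),
$$
where $\sigma$ is a positive measure on $\mathcal C$ for which all these integrals are finite.

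We first observe that {\it a finite pointwise limit of functions $F_j\in\mathcal L$ belongs to $\mathcal L$}. For each $r>0$, the function $e^{r|(a,v)|}$ is bounded by a finite sum of exponentials of linear functions. Thus its integrals against the measures $\sigma_j$ are uniformly bounded. Consequently a subsequence of $\sigma_j$ converges weakly to a positive measure on the closed set $\mathcal C$, and the exponentials are uniformly integrable along it. This proves the observation.

It is then enough to obtain $\Theta$ from elements of $\mathcal L$ by successive pointwise limits.


\subsubsection{An approximate supertrace}


Fix $R>0$, $\tau>0$ and a small $\epsilon>0$. Let $\rho_\epsilon$ be equal to $1/\epsilon$ on the collar $\{x\in\Omega:{\rm dist}(x,\Sigma)<\epsilon\}$ and to $0$ elsewhere. On the collar, let $\hat x$ be the point of $\Sigma$ nearest to $x$. We define:
$$
B(x)=\rho_\epsilon(x)\,(S+R\,\nu\otimes\nu)(\hat x),\qquad y(x)=\rho_\epsilon(x)\,\big(h(\hat x),\nu(\hat x)\big),
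$$
and
$$
b(x)=\scal{(s,\zeta)}{y(x)}=\rho_\epsilon(x)\beta(\hat x).
$$
Convexity enters here, through two facts: $B(x)\geq0$, and $y(x)\in\mathcal C$ by \eqref{support}.

On $L^2(\Omega,\Lambda^p)$ consider the operator
$$
H_p=\Delta_N+\frac{1-U_p}\tau,\qquad\text{where}\quad U_p(x)=e^{-\tau b(x)}\Lambda^p\big(e^{-\tau B(x)}\big).
$$
We claim that $\sum_p(-1)^p\tr e^{-tH_p}$, as a function of $(s,\zeta)$, belongs to $\mathcal L$.

As $U_p$ is bounded, we have the Dyson expansion
$$
e^{-tH_p}=e^{-t/\tau}\sum_{k\geq0}\tau^{-k}\int_{t_0+\dots+t_k=t}e^{-t_0\Delta_N}U_p\,e^{-t_1\Delta_N}\cdots U_p\,e^{-t_k\Delta_N}\,dt_1\cdots dt_k,
$$
where all $t_j$ are positive. By H\"older's inequality for Schatten norms, the integrand has trace norm at most $\|U_p\|^k\binom npZ_N(t)$. The simplex has volume $t^k/k!$, so the series converges in trace norm.

The terms with $k=0$ cancel in the alternating sum over $p$. Let $K_t(x,x')\geq0$ be the scalar Neumann heat kernel. For $k\geq1$, the trace of the integrand is
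$$
\int_{\Omega^k}K_{t_1}(x_1,x_2)\cdots K_{t_{k-1}}(x_{k-1},x_k)K_{t_k+t_0}(x_k,x_1)\,\tr\big(U_p(x_1)\cdots U_p(x_k)\big)\,dx_1\cdots dx_k.
$$
Set $M=e^{-\tau B(x_1)}\cdots e^{-\tau B(x_k)}$. Since $\sum_p(-1)^p\tr\Lambda^p(M)=\det(I-M)$, we have:
$$
\sum_{p=0}^n(-1)^p\tr\big(U_p(x_1)\cdots U_p(x_k)\big)=\det(I-M)\,\exp\Big(-\Big\langle(s,\zeta),\tau\sum_{j=1}^ky(x_j)\Big\rangle\Big).
$$
Now $M$ is a real matrix of norm at most $1$. Its real eigenvalues are at most $1$ and the others come in conjugate pairs, so that
$$
\det(I-M)\geq0.
$$
Moreover $\tau\sum_jy(x_j)\in\mathcal C$, because $\mathcal C$ is a convex cone. Neither $M$ nor the heat kernels depend on $(s,\zeta)$. Thus the alternating sum of the traces is the Laplace transform of the image of a fixed positive measure under the map $(k,t_j,x_j)\mapsto\tau\sum_jy(x_j)$. The claim is proved.


\subsubsection{Passing to the limit}


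We fix $(s,\zeta)$ and let $\tau\to0$, $\epsilon\to0$ and $R\to\infty$, in this order. We check that at each stage the heat trace converges in every degree $p$.

\smallskip

{\bf a)} As $\tau\to0$, the potential $(1-U_p)/\tau$ converges uniformly to $B^{[p]}+b$. So the heat trace of $H_p$ converges to that of the quadratic form
$$
q^{\epsilon,R}(\omega)=\int_\Omega|\nabla\omega|^2+\int_\Omega\rho_\epsilon\scal{G(\hat x)\omega}\omega,\qquad\omega\in H^1(\Omega,\Lambda^p),
$$
where $G=(S+R\,\nu\otimes\nu)^{[p]}+\beta$ on $\Sigma$.

\smallskip

{\bf b)} On the same space define
$$
q^R(\omega)=\int_\Omega|\nabla\omega|^2+\int_\Sigma\scal{S^{[p]}\omega}\omega+\beta|\omega|^2+R|\iota_\nu\omega|^2.
$$
The boundary integrand is $\scal{G\omega}\omega$. By \eqref{trace} and $S\geq0$, there is a constant $C$ independent of $R$ such that
\begin{equation}\label{coercive}
q^R(\omega)+C\|\omega\|^2\geq\tfrac12\|\omega\|_{H^1}^2.
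\end{equation}
We use the coordinates $x=z-r\nu(z)$ on the collar, with $z\in\Sigma$ and $0<r<\epsilon$. Their Jacobian is $1+O(r)$. The $L^2$ norms of $\omega$ on the hypersurfaces $r={\rm const}$ are uniformly bounded by a multiple of $\|\omega\|_{H^1}$. Hence the $L^2$ norm of $\omega$ on the collar is $O(\sqrt\epsilon\,\|\omega\|_{H^1})$. Integrating $\bd_r\scal{G(z)\omega}\omega$ along the normals and using the Cauchy--Schwarz inequality, we get
$$
|q^{\epsilon,R}(\omega)-q^R(\omega)|\leq C_R\sqrt\epsilon\,\|\omega\|_{H^1}^2.
$$
Together with \eqref{coercive} and the min-max principle, this shows that the eigenvalues of $q^{\epsilon,R}$ converge to those of $q^R$ as $\epsilon\to0$, and that (D) applies.

\smallskip

{\bf c)} The forms $q^R$ increase with $R$, and by \eqref{gaffney} they coincide with $q_{s,\zeta}$ on $H^1_T$. So the $k$-th eigenvalue of $q^R$ increases to a limit $\ell_k$, which is at most the $k$-th eigenvalue of $q_{s,\zeta}$.

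Conversely, take the first $k$ orthonormal eigenforms of $q^R$. By \eqref{coercive} they are bounded in $H^1$, and they satisfy $\int_\Sigma|\iota_\nu\omega|^2=O(1/R)$. Along a subsequence they converge weakly in $H^1$, and strongly in $L^2(\Omega)$ and $L^2(\Sigma)$, to $k$ orthonormal elements of $H^1_T$. By lower semicontinuity, $q_{s,\zeta}(\omega)\leq\ell_k\|\omega\|^2$ on their span. Hence $\ell_k$ is the $k$-th eigenvalue of $q_{s,\zeta}$. By \eqref{coercive} and (D), the heat trace of $q^R$ converges to that of $\Delta^{[p]}_{s,\zeta}$.

\smallskip

Applying the initial observation three times, we conclude that $\Theta\in\mathcal L$. The proposition is proved.


\section{Proof of Theorems \ref{plane} and \ref{main}}


It remains to remove the smoothness assumption. We use the description of the co-exact spectrum which involves only $d$ and the $L^2$ norms, as in Dodziuk \cite{dodziuk}.

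\begin{lemma}\label{continuity}
Let $\Omega$ be a bounded convex domain, and let $F_j:\Omega\to\Omega_j$ be bi-Lipschitz maps with uniformly bounded constants such that $dF_j\to I$ almost everywhere. Then $Y_p(\Omega_j,t)\to Y_p(\Omega,t)$ for all $p\leq n-1$ and $t>0$.
\end{lemma}

\begin{proof}
The pull-back by $F_j$ commutes with $d$. It identifies the square integrable forms on $\Omega_j$ with those on $\Omega$, equipped with the norm $\|\omega\|_j^2=\scal{G_j\omega}\omega$. Here $G_j$ is the multiplication by a field of symmetric matrices, $c\leq G_j\leq c^{-1}$ for some $c>0$, and $G_j\to I$ strongly.

Let $\Pi$ be the orthogonal projection onto $\ker d$ in degree $p$, let $E$ be the range of $d$ in degree $p+1$, and let $T:E\to(\ker d)^\perp$ be the inverse of $d$. The reciprocals of the co-exact eigenvalues of $\Omega_j$ are the max-min values of the quotient
\begin{equation}\label{quotient}
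\frac{\min_{z\in\ker d}\|T\xi+z\|_j^2}{\|\xi\|_j^2},\qquad\xi\in E\setminus\{0\}.
\end{equation}
In particular, the $k$-th co-exact eigenvalues of $\Omega_j$ and $\Omega$ have ratio between $c^2$ and $c^{-2}$. Since $\Omega$ is bi-Lipschitz equivalent to a ball, the same comparison shows that $E$ is closed, that $T$ is compact, and that $Y_p(\Omega,t)$ is finite for all $t>0$. By dominated convergence, it is enough to prove that each eigenvalue converges.

The numerator of \eqref{quotient} is $\scal{B_j\xi}\xi$, with
$$
B_j=T^\star\big(G_j-G_j\Pi(\Pi G_j\Pi)^{-1}\Pi G_j\big)T,
$$
the inverse being taken on $\ker d$. The middle factor converges strongly to $1-\Pi$ and $T$ is compact, so $B_j\to T^\star T$ in norm. The denominator is $\scal{A_j\xi}\xi$, where $A_j$ is the compression of $G_j$ to $E$. As $A_j^{-1/2}\to I$ strongly and $T^\star T$ is compact, we get $A_j^{-1/2}B_jA_j^{-1/2}\to T^\star T$ in norm. The eigenvalues therefore converge.
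\end{proof}

We can now finish the proof of Theorem \ref{main}. Assume that $0\in\Omega$, and choose smooth convex domains $\Omega_j$ converging to $\Omega$ in the Hausdorff distance (see \cite{schneider}). Let $g_j$ and $g$ be the gauge functions of $\Omega_j$ and $\Omega$. They are convex, uniformly Lipschitz and uniformly comparable to $|x|$. Moreover $g_j\to g$ locally uniformly, so that $\nabla g_j\to\nabla g$ almost everywhere. The maps
$$
F_j(x)=\frac{g(x)}{g_j(x)}\,x
$$
thus satisfy the assumptions of Lemma \ref{continuity}. By \eqref{coexact}, the function $\mathcal T(t)$ of $\Omega_j$ converges to that of $\Omega$. Since also $V_1(\Omega_j)\to V_1(\Omega)$, the inequality of Section \ref{smoothcase} passes to the limit. The assertion on boxes follows from \eqref{box} below.

When $n=2$ one has $\mathcal T=2Z_0-2Z_2=2(Z_N-Z_D)$ and $V_1=P/2$. This gives Theorem \ref{plane}.


\subsection{Examples}\label{examples}


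We now justify the statements on optimality made in the introduction.

\point {\it Boxes.} Let $\Omega$ be a box with sides $a_1,\dots,a_n$, and let $D_j(t)=\sum_{k\geq1}e^{-t\pi^2k^2/a_j^2}$. Separation of variables gives
$$
\sum_{p=0}^nz^pZ_p(t)=\prod_{j=1}^n\big(1+D_j+zD_j\big).
$$
Evaluating this polynomial and its derivative at $z=-1$, we find $\mathcal T=\sum_j(1+2D_j)$. By the Poisson summation formula:
\begin{equation}\label{box}
\mathcal T(t)=\frac1{\sqrt{\pi t}}\sum_{j=1}^na_j\sum_{k\in\Z}e^{-k^2a_j^2/t}.
\end{equation}
As $V_1(\Omega)=\sum_ja_j$, the two sides of Theorem \ref{main} differ by an exponentially small quantity as $t\to0$.

\point {\it Riesz means.} Let $\Omega$ be the square of side $\pi$ and let $\gamma>0$. Then
$$
\sum_k(r^2-\mu_k)_+^\gamma-\sum_k(r^2-\lambda_k)_+^\gamma=\sum_{k\in\Z}(r^2-k^2)_+^\gamma,
$$
while the value predicted by Weyl's formula is $\int_\R(r^2-x^2)_+^\gamma\,dx$. By the Poisson formula and the asymptotics of Bessel functions, the sum minus the integral equals
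$$
\frac{2\Gamma(\gamma+1)}{\pi^{\gamma+1}}\,r^\gamma\sum_{k\geq1}\frac{\cos\big(2\pi kr-\frac\pi2(\gamma+1)\big)}{k^{\gamma+1}}+O(r^{\gamma-1}).
$$
The series is a non-zero continuous periodic function of $r$ with mean zero. Hence this difference is negative for arbitrarily large $r$, and the analogue of Theorem \ref{plane} fails for Riesz means of every order $\gamma$.

\point {\it Non-convex domains.} Fix $L>0$. For $j>4L$, consider in polar coordinates the domain $\Omega_j=\{r<1+\frac Lj\sin j\theta\}$, whose perimeter is at least $4L$. It is the image of the unit disk under the map
$$
(r,\theta)\mapsto\Big(r+\frac Lj\Big(1-\frac{j(1-r)}{2L}\Big)_+\sin j\theta,\;\theta\Big).
$$
For fixed $L$ these maps satisfy the assumptions of Lemma \ref{continuity}. So, at any fixed time, $Z_N-Z_D$ converges to its value on the disk as $j\to\infty$. Since $L$ is arbitrary, \eqref{unknown} cannot hold for all smooth simply connected domains with any $c>0$.


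\end{document}
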